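\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\eventually}{\Diamond}
\newcommand*{\once}{\overleftarrow{\Diamond}}
\newcommand*{\nextx}{{\bigcirc}}
\newcommand*{\until}{\mathbin{\mathcal{U}}}
\newcommand*{\since}{\mathbin{\mathcal{S}}}
\newcommand*{\guntil}{\mathbin{\mathfrak{U}}}
\newcommand*{\gsince}{\mathbin{\mathfrak{S}}}
\newcommand*{\true}{\mathbf{true}}
\newcommand*{\ltl}{\textup{\textsf{LTL}}}
\newcommand*{\mtl}{\textup{\textsf{MTL}}}
\newcommand*{\mtlg}{\textup{\textsf{MTL[$\mathfrak{U},\mathfrak{S}$]}}}
\newcommand*{\folt}{\textup{\textsf{FO[$<$]}}}
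\newcommand*{\foone}{\textup{\textsf{FO[$<,+1$]}}}
\newcommand*{\foq}{\textup{\textsf{FO[$<,+\mathbb{Q}$]}}}
\newcommand*{\sem}[1]{\llbracket #1\rrbracket}
\newcommand*{\meets}[1]{\langle #1\rangle}
\newcommand*{\nx}{\mathit{next}}
\newcommand*{\pv}{\mathit{prev}}
\newcommand*{\Fut}{\mathsf{Fut}}
\newcommand*{\Past}{\mathsf{Past}}

\title{On the Expressive Completeness of Metric Temporal Logic\\ over Timed Words: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho, Ouaknine and Worrell proved that \emph{Metric Temporal Logic} with
generalised `Until' and `Since' modalities and rational constants is
expressively complete for \foq{} over infinite timed words. Their proof
combines a metric separation theorem with a translation of bounded formulas,
and both parts rest on substantial results about untimed logic. We give a short
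proof by quantifier elimination that uses no separation and no external
theorem, not even Kamp's. Fractional constants are introduced in only one lemma.
Changing the proof of that lemma gives the companion theorem, namely that
integer constants suffice for \foone{} over bounded timed words.
\end{abstract}

\section{Introduction}

\paragraph{\emph{Expressive completeness in real time}}
By Kamp's theorem~\cite{Kamp}, \emph{Linear Temporal Logic} (\ltl{}) can express
every formula of monadic first-order logic (\folt{}) with one free variable.
The corresponding question for real time concerns \emph{Metric Temporal Logic}
(\mtl{})~\cite{Koymans} and the logics \foone{} and \foq{}, which can compare
distances with integers and with rationals, respectively. Its answer depends on
what the quantifiers range over. If they range over all instants (the
\emph{continuous} semantics), then \mtl{} with rational constants captures
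\foq{}~\cite{HOW13}. If they range over the events of a timed word (the
\emph{pointwise} semantics), it does not~\cite{PD06}. Ho, Ouaknine and
Worrell~\cite{HOW19} closed this gap with two modalities, generalised `Until'
($\guntil$) and generalised `Since' ($\gsince$). Their main theorem says that the
resulting logic \mtlg{}, with rational constants, is expressively complete for
\foq{} over infinite timed words.

The proof in~\cite{HOW19} follows the plan of~\cite{HOW13} and has three stages.
First, \mtlg{} formulas are syntactically separated, by means of a normal form,
sixteen extraction rules with their duals, and Gabbay's separation theorem.
Second, bounded first-order formulas are translated, by `stacking' unit
intervals, applying the decomposition lemma of~\cite{GPSS80}, and analysing how
the witnesses fall on a grid. Third, an induction on quantifier depth with
auxiliary predicates joins the two.

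\paragraph{\emph{Contributions}}
We replace all three stages with a quantifier elimination whose only binary
atoms say that a given sequence of marked points occurs between two instants.
The argument has three ingredients.
\begin{enumerate}[label=(\roman*).]
\item \mtlg{} can tell which of two shifted sets of events is met first,
whatever the shifts (Proposition~\ref{prop:until}). This is the only use of
$\guntil$ and $\gsince$.
\item \mtlg{} can tell whether a sequence occurs in a window of given length
(Lemma~\ref{lem:window}). This is the only step that divides a constant.
\item A quantified variable need only be tried at finitely many points, reached
from the other variables by shifts and by jumps to next or previous occurrences.
Substituting such a point creates no new kind of atom
(Lemma~\ref{lem:subst} and Proposition~\ref{prop:qe}).
\end{enumerate}
The result is the full theorem (Theorem~\ref{thm:main}), with an effective
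translation that is correct at every event of every timed word, finite or
infinite. Unbounded quantifiers need no special treatment. The time-bounded
theorem of~\cite{HOW19}, which has a separate proof there based on Kamp's
theorem, costs one more paragraph (Theorem~\ref{thm:bounded}). The references
below give credit for ideas; none of them is invoked in a proof.

\paragraph{\emph{Related work}}
Ingredient (i) corresponds to the proposition on `more liberal bounds'
in~\cite[Section~3.3]{HOW19}. From its proof we borrow the idea of walking
towards a witness and looking back from it, and we use a symmetry to avoid its
six cases. For sequences of length two, ingredient (ii) is the halving formula
given in~\cite{HOW13} and attributed there to Bouyer, Chevalier and
Markey~\cite{BCM05}; we apply it recursively. The sequences themselves are those
of the \emph{Pnueli modalities}~\cite{HR07}. In the bounded case we cut them at
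integer times, as is done for counting modalities in~\cite[Section~3.2]{HOW19}.

Ingredient (iii) is closest to Rabinovich's proof of Kamp's
theorem~\cite{Rab14}. Following~\cite{GPSS80}, he treats temporal formulas as
new predicates, and he too splits sequences at a point and describes them by
nested `Until' formulas. His normal form is existential, so the work lies in
negating it. Ours is closed under negation by definition, and the discreteness
of timed words lets us remove $\exists$ by the test-point method of
Cooper~\cite{Cooper} and Ferrante and Rackoff~\cite{FR75}. Our test points
resemble the turtle programs of~\cite{STV01}. The idea that monotone relations
between pairs of variables suffice to eliminate quantifiers comes from Bollig,
Fortin and Gastin~\cite{BFG18} and Fortin~\cite{Fortin}; their target is a
dynamic logic that can test whether a path returns to its start, which \mtlg{}
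has no primitive for. Other expressively complete metric logics were found by
Hunter~\cite{Hunter} for the continuous semantics and by Ho and
Madnani~\cite{HM23} for the pointwise semantics.

\section{Preliminaries}

\paragraph{\emph{Timed words}}
Fix a finite set $\mathbf{P}$ of monadic predicates. A \emph{timed word} is a
non-empty sequence $\rho=(\sigma_0,\tau_0)(\sigma_1,\tau_1)\dots$ with
$\sigma_i\subseteq\mathbf{P}$ and real timestamps $0=\tau_0<\tau_1<\cdots$,
which must diverge if $\rho$ is infinite. We identify an \emph{event} with its
timestamp and write $E$ for the set of events. Thus $E$ is \emph{locally
finite}: every bounded interval contains finitely many events. If
$E\subseteq[0,N)$, we call $\rho$ a \emph{$[0,N)$-timed word}.

\paragraph{\emph{First-order logic}}
Formulas of \foq{} are built with Boolean connectives and $\exists$ from the
atoms $\true$, $P(x)$, $x<y$, $d(x,y)<c$ and $d(x,y)>c$, where $P\in\mathbf{P}$
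and $c\in\mathbb{Q}_{\geq0}$. Variables range over $E$, the atom $P(\tau_i)$
means $P\in\sigma_i$, and $d(x,y)=|x-y|$. In \foone{} the constants $c$ are
integers.

\paragraph{\emph{Metric temporal logic}}
Formulas of \mtlg{} are built from $\true$ and the predicates with Boolean
connectives and the binary modalities $\until_I$, $\since_I$, $\guntil^c_I$,
$\gsince^c_I$. Here $I\subseteq(0,\infty)$ is an interval and
$0\leq c\leq\inf I$; the \emph{constants} are $c$ and the finite endpoints of
$I$. We need the generalised modalities only for $I=(b,\infty)$. At an event $t$:
\begin{itemize}
\item $\varphi\until_I\psi$ holds iff $\psi$ holds at some event $t'\in t+I$ such
that $\varphi$ holds at all events in $(t,t')$;
\item $\varphi\guntil^c_{(b,\infty)}\psi$ holds iff $\psi$ holds at some event
$t'>t+b$ such that $\varphi$ holds at all events in $(t+c,\;t'-b+c)$.
\end{itemize}
The modalities $\since$ and $\gsince$ are their mirror images under reversal of
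time. We abbreviate $\true\until_I\varphi$ to $\eventually_I\varphi$,
$\true\since_I\varphi$ to $\once_I\varphi$, and $(\neg\true)\until\varphi$ to
$\nextx\varphi$; an omitted interval is $(0,\infty)$. We write $\sem{\varphi}$ for
the set of events at which $\varphi$ holds.

All these modalities are first-order definable. \emph{Expressive completeness}
over a class of timed words is the converse: for every first-order
$\vartheta(x)$ there is a $\varphi$ such that, in each word of the class,
$\sem{\varphi}$ is the set of events satisfying $\vartheta$.

\paragraph{\emph{Conventions}}
Constants are taken from an additive group $K$. Until
Section~\ref{sec:bounded}, $K=\mathbb{Q}$ and $\rho$ ranges over all timed words.
Sets of reals such as $E$ and $\sem{\varphi}$ depend on $\rho$, which we
suppress. When we assert that a formula exists, it is one formula for all $\rho$.
Sections~\ref{sec:between} and~\ref{sec:unbounded} use nothing about $E$ except
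local finiteness, so the mirror image of each argument there is also valid.

\section{Expressing properties of instants between events}\label{sec:between}

A formula is evaluated only at an event $t$, but we shall need it to describe
instants $t+q$ where there may be no event. In this section we identify enough
properties for which this is possible.

\subsection{Tracks and observable sets}

\begin{defi}
A set is \emph{definable} if it has the form $\sem{\varphi}$ for an \mtlg{}
formula $\varphi$. A \emph{track of offset $a\in K$} is a set of the form
$\sem{\varphi}-a$. A set $X\subseteq\mathbb{R}$ is \emph{observable} if
$\{t\in E\mid t+q\in X\}$ is definable for every $q\in K$; equivalently, if
$(E-r)\cap X$ is a track of offset $r$ for every $r\in K$.
\end{defi}

The letters $A,B,C$ always denote tracks. Tracks are locally finite, their shifts
by elements of $K$ are tracks, and $E$ is a track of offset $0$. For an interval
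$J\subseteq\mathbb{R}$ with endpoints in $K\cup\{\pm\infty\}$, put
\[
\meets{J}A=\{t\in\mathbb{R}\mid A\cap(t+J)\neq\emptyset\}\,.
\]

\begin{lem}\label{lem:basic}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Observable sets are closed under Boolean operations and under shifts by
elements of $K$.
\item $\meets{J}A$ is observable. In particular, so is $A=\meets{\{0\}}A$.
\item If $A$ has offset $a$ and $X$ is observable, then $A\cap X$ is a track of
offset $a$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate. Let $A=\sem{\alpha}-a$. For (b), $t+q\in\meets{J}A$ says
that $\alpha$ holds at some event in $t+J'$, where $J'=J+q+a$. At an event $t$
this is expressed by the disjunction of $\eventually_{J'\cap(0,\infty)}\alpha$,
of $\once_{(-J')\cap(0,\infty)}\alpha$ and, if $0\in J'$, of $\alpha$ (disjuncts
with empty intervals are omitted). For (c), write $(E-a)\cap X=\sem{\xi}-a$; then
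$A\cap X=\sem{\alpha\wedge\xi}-a$.
\end{proof}

We use this lemma freely from now on.

\subsection{`Until' and `Since' on tracks}

Consider the instants from which $B$ is reached without passing through $A$:
\begin{align*}
U(A,B)&=\{t\in\mathbb{R}\mid \text{there is } z\in B \text{ with } t<z
  \text{ and } A\cap(t,z)=\emptyset\}\,,\\
S(A,B)&=\{t\in\mathbb{R}\mid \text{there is } z\in B \text{ with } z<t
  \text{ and } A\cap(z,t)=\emptyset\}\,.
\end{align*}
Three offsets are involved in observing such a set: those of $A$, of $B$ and of
the observer. The modality $\guntil$ handles $U(A,B)$ when the observer has the
least offset. We reduce to this case by permuting the three roles.

\begin{prop}\label{prop:until}
For all tracks $A$ and $B$, the sets $U(A,B)$ and $S(A,B)$ are observable.
\end{prop}
\begin{proof}
Let $\Fut(r;a,b)$ be the assertion that $(E-r)\cap U(A,B)$ is a track of offset
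$r$ whenever $A$ and $B$ have offsets $a$ and $b$. Define $\Past(r;a,b)$ likewise
with $S$. By symmetry it suffices to prove $\Fut(r;a,b)$ for all $r,a,b\in K$.
These assertions are unchanged when the same constant is added to all three
offsets, so in proving Steps 1, 2 and~4 we take $r=0$.

\smallskip\noindent
\emph{Step 1: $\Fut(r;b,a)$ implies $\Fut(r;a,b)$, and likewise for $\Past$.}
Suppose that $B$ has a point after $t$. Then $t\notin U(A,B)$ iff a point of $A$
lies strictly between $t$ and the first such point. Hence
\[
U(A,B)=\bigl(\meets{(0,\infty)}B\bigr)\setminus U(B,A\setminus B)\,,
\]
and $A\setminus B$ is a track of offset $a$.

\smallskip\noindent
\emph{Step 2: $\Fut(r;a,b)$ holds if $r\leq a,b$, and $\Past(r;a,b)$ holds if
$r\geq a,b$.}
By Step~1 we may assume $0\leq a\leq b$. For $A=\sem{\alpha}-a$ and
$B=\sem{\beta}-b$, the definition of $\guntil$, with $t'=z+b$, gives
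\[
E\cap U(A,B)=\sem{(\neg\alpha)\guntil^a_{(b,\infty)}\beta}\,.
\]
The claim about $\Past$ is the mirror image.

\smallskip\noindent
\emph{Step 3: for every track $A$, some formula $\gamma_A$ defines
$E\cap U(E,A)$.}
This set consists of the events $t$ such that $A$ meets $(t,t^+]$, where $t^+$ is
the next event, or $\infty$ if there is none. If $A$ has offset $a\geq0$, use
Step~2. If $a<0$, Step~2 gives $\Past(0;0,a)$, so some formula $\xi$ defines
$E\cap\bigl(A\cup S(E,A\setminus E)\bigr)$. It holds at an event $t^+$ iff $A$
meets $(t,t^+]$. With $\eta$ defining $E\cap\meets{(0,\infty)}A$, take
$\gamma_A=\nextx\xi\vee(\neg\nextx\true\wedge\eta)$.

\smallskip\noindent
\emph{Step 4: $\Past(b;a,r)$ implies $\Fut(r;a,b)$, and likewise with $\Past$ and
$\Fut$ exchanged.}
By $\Past(b;a,0)$, the set $B'=B\cap S(A,E)$ is a track. A point $z\in B$ lies in
$B'$ iff there is a last event $e<z$ and $A$ misses $(e,z)$. Now let $t$ be an
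event, let $z>t$ be in $B$, and let $e\geq t$ be the last event before $z$. The
interval $(t,z)$ is the union of $(e,z)$ and of the intervals $(s,s^+]$ for the
events $s\in[t,e)$. So $A$ misses $(t,z)$ iff $z\in B'$ and $\gamma_A$ fails at
all events in $[t,e)$. Moreover, a given event $e$ is the last event before some
point of $B'$ iff $\gamma_{B'}$ holds at $e$. Therefore
\[
E\cap U(A,B)=
\sem{\gamma_{B'}\vee\bigl(\neg\gamma_A\wedge((\neg\gamma_A)\until\gamma_{B'})\bigr)}\,.
\]

\smallskip
Finally, let $r,a,b$ be arbitrary. By Step~1 assume $a\leq b$. If $r\leq a$, apply
Step~2. Otherwise $a$ is the least offset, so Step~2 gives $\Fut(a;r,b)$, and
Steps 4, 1 and~4 give in turn
\[
\Fut(a;r,b)\implies\Past(b;r,a)\implies\Past(b;a,r)\implies\Fut(r;a,b)\,.\qedhere
\]
\end{proof}

\paragraph{\emph{Terms}}
Let $\nx_A(t)$ be the least point of $A$ greater than $t$, and $\pv_A(t)$ the
greatest point of $A$ less than $t$. By local finiteness, each is defined as soon
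as $A$ has a point on the relevant side of $t$. A \emph{term} is a partial
function on $\mathbb{R}$ obtained by composing finitely many maps $\nx_A$, $\pv_A$
and $t\mapsto t+q$ with $q\in K$. An atomic statement about an undefined value
counts as false.

\begin{cor}\label{cor:terms}
If $f$ is a term and $X$ is observable, then $\{t\mid f(t)\in X\}$ is observable.
In particular, the domain of $f$ is observable.
\end{cor}
\begin{proof}
The preimages of $X$ under $\nx_A$, $\pv_A$ and $t\mapsto t+q$ are
$U(A,A\cap X)$, $S(A,A\cap X)$ and $X-q$, respectively.
\end{proof}

\section{Expressive completeness of \mtlg{} over unbounded timed words}
\label{sec:unbounded}

We first introduce the binary relations that will serve as atoms. We then show
that they are observable when both ends are at fixed distances from the current
instant, and finally we eliminate quantifiers.

\subsection{Chains}

Let $w=A_1\dots A_k$ be a finite sequence of tracks. For reals $s,t$ we write
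$s<_wt$ if there is a \emph{chain}
\[
s<z_1<\dots<z_k<t\qquad\text{with } z_i\in A_i \text{ for all } i\,.
\]
We write $s\leq_wt$ if the last inequality is relaxed to $\leq$. For the empty
sequence $\varepsilon$, these relations are $<$ and $\leq$. The second kind of
relation reduces to the first:
\begin{equation}\label{eq:weak}
s\leq_\varepsilon t\iff\neg(t<_\varepsilon s)\,,\qquad
s\leq_{wB}t\iff s<_{wB}t\,\vee\,(s<_wt\wedge t\in B)\,.
\end{equation}
Put $\nx_w=\nx_{A_k}\circ\dots\circ\nx_{A_1}$ and
$\pv_w=\pv_{A_1}\circ\dots\circ\pv_{A_k}$. Choosing the points of a chain greedily
from the left or from the right shows that
\begin{equation}\label{eq:greedy}
s<_wt\iff\nx_w(s)<t\iff s<\pv_w(t)\,,\qquad s\leq_wt\iff\nx_w(s)\leq t\,.
\end{equation}
Lastly, if $s\leq m<t$, dividing the points of a chain into those $\leq m$ and
those $>m$ gives
\begin{equation}\label{eq:split}
s<_wt\iff\bigvee_{w=uv}\bigl(s\leq_um\wedge m<_vt\bigr)\,.
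\end{equation}

\subsection{Expressing chains in a window}

\begin{lem}\label{lem:window}
For every $w$ and every $q\in K$, the set $W^q_w=\{t\mid t<_wt+q\}$ is observable.
\end{lem}
\begin{proof}
The set is empty for $q\leq0$. For $q>0$ we use induction on the length of $w$,
for all $q$ at once. We have $W^q_\varepsilon=\mathbb{R}$ and
$W^q_A=\meets{(0,q)}A$. If $w$ has length $k\geq2$, write $w=Aw'=w''B$ and put
$h=q/2$. We claim that $t<_wt+q$ iff one of the following holds:
\begin{enumerate}[label=(\roman*).]
\item $t\leq_ut+h$ and $t+h<_vt+q$ for some non-empty $u,v$ with $w=uv$;
\item some $z\in A\cap(t,t+h)$ satisfies $z<_{w'}z+h$;
\item some $z\in B\cap(t+h,t+q)$ satisfies $z-h<_{w''}z$.
\end{enumerate}
Each condition yields a chain for $w$ inside $(t,t+q)$. Conversely, let
$z_1<\dots<z_k$ be such a chain. If $z_1\leq t+h<z_k$, then (i) holds. If
$z_k\leq t+h$, then (ii) holds with $z=z_1$. If $t+h<z_1$, then (iii) holds with
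$z=z_k$.

By~\eqref{eq:weak} and the induction hypothesis, (i) defines an observable set.
Conditions (ii) and (iii) define $\meets{(0,h)}(A\cap W^h_{w'})$ and
$\meets{(h,q)}\bigl(B\cap(W^h_{w''}+h)\bigr)$, which are observable by the
induction hypothesis and Lemma~\ref{lem:basic}.
\end{proof}

\begin{exa}
For $w=\sem{P}\,\sem{Q}$, the condition $t+1<_wt+2$ asks for a $P$-event and a
later $Q$-event, both in $(t+1,t+2)$. Cases (i)--(iii) give the formula
\[
\bigl(\eventually_{(1,\frac32]}P\wedge\eventually_{(\frac32,2)}Q\bigr)
\vee\eventually_{(1,\frac32)}\bigl(P\wedge\eventually_{(0,\frac12)}Q\bigr)
\vee\eventually_{(\frac32,2)}\bigl(Q\wedge\once_{(0,\frac12)}P\bigr)\,.
\]
\end{exa}

\subsection{The translation}\label{subsec:translation}

\begin{defi}
A \emph{flat formula} is a Boolean combination of
\begin{itemize}
\item \emph{tests} $x\in X$, where $X$ is observable, and
\item \emph{links} $x+p<_wy+q$, where $x,y$ are distinct variables and $p,q\in K$.
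\end{itemize}
Its variables range over $\mathbb{R}$. We also call a condition flat if it is
equivalent to a flat formula.
\end{defi}

For example, $x+p\in X$ is the test $x\in X-p$, and so $x+p\leq_wy+q$ is flat
by~\eqref{eq:weak}.

\begin{lem}\label{lem:subst}
Let $\theta(\bar x,y)$ be flat, let $f$ be a term, and let $x$ be one of the
variables $\bar x$. Then the condition `$f(x)$ is defined and
$\theta(\bar x,f(x))$' is flat.
\end{lem}
\begin{proof}
It is enough to show that `$f(y)$ is defined and $\theta(\bar x,f(y))$' is flat.
Indeed, we may then replace $y$ with $x$. This turns each link between $x$ and
$y$ into a condition $x+p<_wx+q$, that is, $x+p\in W^{q-p}_w$, which is a test by
Lemma~\ref{lem:window}.

We can substitute the maps that make up $f$ one at a time, outermost first. Shifts
are immediate and $\pv_A$ mirrors $\nx_A$, so let $f=\nx_A$. By
Corollary~\ref{cor:terms}, `$f(y)$ is defined' is a test, and every test on $f(y)$
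is a test on $y$. It remains to rewrite the links, assuming that $f(y)$ is
defined. Since $\nx_A(y)+q=\nx_{A+q}(y+q)$, each affected link takes one of the
forms
\[
\nx_C(s)<_wt\qquad\text{or}\qquad t<_w\nx_C(s)\,,
\]
where $C=A+q$, $s=y+q$, and $t$ is a shift of a variable other than $y$.

The first form is equivalent to the link $s<_{Cw}t$. For the second, let
$D_v=\{z\mid z<_v\nx_C(z)\}$. These sets are observable by
Proposition~\ref{prop:until} and induction on $v$, because
\[
D_\varepsilon=U(C,C)\,,\qquad D_{Bv}=U\bigl(C,(B\setminus C)\cap D_v\bigr)\,.
\]
If $t\leq s$, we apply~\eqref{eq:split} with $m=s$. If $s<t$, then $t<\nx_C(s)$
iff $C$ misses $(s,t]$, and in that case $\nx_C(s)=\nx_C(t)$. Thus
\[
t<_w\nx_C(s)\iff
\bigvee_{w=uv}\bigl(t\leq_us\wedge s\in D_v\bigr)\;\vee\;
\bigl(s<t\wedge\neg(s\leq_Ct)\wedge t\in D_w\bigr)\,,
\]
and the right-hand side is flat.
\end{proof}

\begin{prop}\label{prop:qe}
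If $\theta(\bar x,y)$ is flat and $\bar x$ is non-empty, then
$\exists y\,\bigl(y\in E\wedge\theta(\bar x,y)\bigr)$ is flat.
\end{prop}
\begin{proof}
By~\eqref{eq:greedy}, each link of $\theta$ that involves $y$ compares $y$ with a
term in another variable:
\begin{align*}
x+p<_wy+q&\iff y>\nx_w(x+p)-q\,,\\
y+q<_wx+p&\iff y<\pv_w(x+p)-q\,.
\end{align*}
Let $T$ consist of these finitely many expressions $\nx_w(x+p)-q$ and
$\pv_w(x+p)-q$, together with the variables $\bar x$ themselves. Classify the
events according to which of the tests on $y$ in $\theta$ they pass. This
partitions $E$ into a finite family $\mathcal{A}$ of (possibly empty) tracks. Put
\[
T'=T\cup\{\nx_A(g),\ \pv_A(g)\mid g\in T,\ A\in\mathcal{A}\}\,.
\]
We claim that
\[
\exists y\,\bigl(y\in E\wedge\theta(\bar x,y)\bigr)\iff
\bigvee_{g\in T'}\bigl(g\text{ is defined}\wedge g\in E\wedge\theta(\bar x,g)\bigr)\,.
\]
This suffices, as the right-hand side is flat by Lemma~\ref{lem:subst}.

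The implication from right to left is clear. For the other, fix $\rho$, values for
$\bar x$, and a witness $y\in A\in\mathcal{A}$. Let $V$ be the finite, non-empty
set of values of those expressions in $T$ that are defined. If $y\in V$ we are
done. Otherwise choose $m\in V$ nearest to $y$; by symmetry, say $m<y$. Then $V$
misses $(m,y]$, and $y'=\nx_A(m)$ lies in $(m,y]$. The events $y$ and $y'$ pass
the same tests, since both are in $A$. They satisfy the same links, since they
lie strictly on the same side of every point of $V$, and a link whose expression
is undefined is false for both. So $y'$ is also a witness, and it is the value of
an expression in $T'$.
\end{proof}

The main theorem now follows by structural induction.

\begin{thm}\label{thm:main}
For every \foq{} formula $\vartheta(x)$ one can construct an \mtlg{} formula with
rational constants that is equivalent to it at every event of every timed word.
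In particular, \mtlg{} with rational constants is expressively complete for
\foq{} over infinite timed words.
\end{thm}
\begin{proof}
Assume that $x$ is never bound in $\vartheta$. For each subformula we find a flat
formula, in its free variables and $x$, that agrees with it whenever the variables
denote events. The atom $P(y)$ is the test $y\in\sem{P}$. For distinct $y,z$, the
atom $y<z$ is a link with $w=\varepsilon$, and
\[
d(y,z)<c\iff y<z+c\wedge z<y+c\,,\qquad
d(y,z)>c\iff y+c<z\vee z+c<y\,.
\]
The remaining atoms have constant truth values. Flat formulas are closed under
Boolean connectives, and Proposition~\ref{prop:qe} deals with $\exists$.

We end with a flat formula whose only variable is $x$. It has no links, so it
defines an observable set $X$. Hence $E\cap X=\sem{\varphi}$ for some \mtlg{}
formula $\varphi$. Every step above builds the required formulas explicitly.
\end{proof}

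\section{Expressive completeness of \mtlg{} over bounded timed words}
\label{sec:bounded}

Now fix a positive integer $N$, let $\rho$ range over $[0,N)$-timed words, and take
$K=\mathbb{Z}$. Apart from the choice $h=q/2$ in Lemma~\ref{lem:window}, we have
only added and subtracted constants. So only that lemma needs a new proof. Instead
of cutting a window at its midpoint, we cut it at an integer time.

\begin{lem}\label{lem:windowbounded}
Over $[0,N)$-timed words and with $K=\mathbb{Z}$, every set $W^q_w$ is observable.
\end{lem}
\begin{proof}
We may assume $q\geq1$. The first event is at time $0$, so
$\{m\}=\sem{\neg\once\true}+m$ is a track for every $m\in\mathbb{Z}$. Hence
$(m,\infty)=\meets{(-\infty,0)}\{m\}$ and its complement are observable. By
Corollary~\ref{cor:terms}, so is
\[
Y_m=\bigcup_{w=uv}\{t\mid\nx_u(t)\leq m<\pv_v(t+q)\}\,.
\]
By~\eqref{eq:greedy} and~\eqref{eq:split}, $Y_m$ consists of those $t\in W^q_w$
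with $t\leq m<t+q$. These inequalities hold for $m=\lceil t\rceil$. So for
$r\in\mathbb{Z}$ and an event $t\in[0,N)$, we have $t+r\in W^q_w$ iff
$t+r\in Y_r\cup\dots\cup Y_{r+N}$, and the latter condition is definable.
\end{proof}

With this lemma in place of Lemma~\ref{lem:window},
Section~\ref{subsec:translation} applies word for word to \foone{} formulas.

\begin{thm}\label{thm:bounded}
Over $[0,N)$-timed words, every \foone{} formula $\vartheta(x)$ is equivalent to an
\mtlg{} formula with integer constants.
\end{thm}

\section{Conclusion and future work}

\paragraph{\emph{Expressive completeness}}
Both completeness theorems of~\cite{HOW19} follow from one quantifier elimination,
and the two proofs differ only in where a window is cut. The untimed theorem is a
third instance. For $K=\{0\}$, Lemma~\ref{lem:window} is trivial and
$\guntil^0_{(0,\infty)}$ is the ordinary `Until', so
Section~\ref{subsec:translation} proves Kamp's theorem for finite words and
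$\omega$-words.

\paragraph{\emph{Separation and signals}}
Our argument bypasses syntactic separation and does not reprove it, so it does not
replace the rewriting rules that~\cite{HOW19} also uses for monitoring. It relies
on local finiteness, through the existence of next and previous occurrences. We
leave open whether replacing these with infima and suprema leads to an equally
short proof of the theorem of~\cite{HOW13} for arbitrary signals.

\begin{thebibliography}{GPSS80}

\bibitem[BCM05]{BCM05}
Patricia Bouyer, Fabrice Chevalier, and Nicolas Markey.
On the expressiveness of TPTL and MTL.
In \emph{Proceedings of FSTTCS 2005}, volume 3821 of \emph{LNCS}, pages 432--443.
Springer, 2005.

\bibitem[BFG18]{BFG18}
Benedikt Bollig, Marie Fortin, and Paul Gastin.
It is easy to be wise after the event: Communicating finite-state machines capture
first-order logic with ``happened before''.
In \emph{Proceedings of CONCUR 2018}, LIPIcs, 2018.

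\bibitem[Coo72]{Cooper}
David~C. Cooper.
Theorem proving in arithmetic without multiplication.
\emph{Machine Intelligence}, 7:91--99, 1972.

\bibitem[For19]{Fortin}
Marie Fortin.
$\mathrm{FO}=\mathrm{FO}^3$ for linear orders with monotone binary relations.
In \emph{Proceedings of ICALP 2019}, LIPIcs, article 116, 2019. arXiv:1904.00189.

\bibitem[FR75]{FR75}
Jeanne Ferrante and Charles Rackoff.
A decision procedure for the first order theory of real addition with order.
\emph{SIAM Journal on Computing}, 4(1):69--76, 1975.

\bibitem[GPSS80]{GPSS80}
Dov Gabbay, Amir Pnueli, Saharon Shelah, and Jonathan Stavi.
On the temporal analysis of fairness.
In \emph{Proceedings of POPL 1980}, pages 163--173. ACM Press, 1980.

\bibitem[HM23]{HM23}
Hsi-Ming Ho and Khushraj Madnani.
More than 0s and 1s: Metric quantifiers and counting over timed words.
In \emph{Proceedings of TIME 2023}, volume 278 of \emph{LIPIcs}, article 7, 2023.

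\bibitem[HOW13]{HOW13}
Paul Hunter, Jo\"el Ouaknine, and James Worrell.
Expressive completeness for metric temporal logic.
In \emph{Proceedings of LICS 2013}, pages 349--357. IEEE, 2013. arXiv:1208.4993.

\bibitem[HOW19]{HOW19}
Hsi-Ming Ho, Jo\"el Ouaknine, and James Worrell.
On the expressiveness and monitoring of metric temporal logic.
\emph{Logical Methods in Computer Science}, 15(2):13:1--13:52, 2019.
arXiv:1803.02653.

\bibitem[HR07]{HR07}
Yoram Hirshfeld and Alexander Rabinovich.
Expressiveness of metric modalities for continuous time.
\emph{Logical Methods in Computer Science}, 3(1), 2007.

\bibitem[Hun13]{Hunter}
Paul Hunter.
When is metric temporal logic expressively complete?
In \emph{Proceedings of CSL 2013}, volume 23 of \emph{LIPIcs}, pages 380--394, 2013.

\bibitem[Kam68]{Kamp}
Johan A.~W. Kamp.
\emph{Tense Logic and the Theory of Linear Order}.
PhD thesis, University of California, Los Angeles, 1968.

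\bibitem[Koy90]{Koymans}
Ron Koymans.
Specifying real-time properties with metric temporal logic.
\emph{Real-Time Systems}, 2(4):255--299, 1990.

\bibitem[PD06]{PD06}
Pavithra Prabhakar and Deepak D'Souza.
On the expressiveness of MTL with past operators.
In \emph{Proceedings of FORMATS 2006}, volume 4202 of \emph{LNCS}, pages 322--336.
Springer, 2006.

\bibitem[Rab14]{Rab14}
Alexander Rabinovich.
A proof of Kamp's theorem.
\emph{Logical Methods in Computer Science}, 10(1:14):1--16, 2014.

\bibitem[STV02]{STV01}
Thomas Schwentick, Denis Th\'erien, and Heribert Vollmer.
Partially-ordered two-way automata: A new characterization of DA.
In \emph{Proceedings of DLT 2001}, volume 2295 of \emph{LNCS}, pages 239--250.
Springer, 2002.

\end{thebibliography}

\end{document}
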